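# Random-field Ising effective theory of the glass transition, sample by sample: the $2^M$-KREM at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biroli, Cammarota, Tarjus and Tarzia argued with replicas that the overlap of a mean-field glass with an equilibrium reference configuration is governed by a random-field + random-bond Ising Hamiltonian. We prove a mapping of this kind for their main example, the random energy model with $2^M$ states per site, at large fixed $M$. It holds sample by sample, for all overlap profiles at once and at every temperature, both on the complete graph and on finite-dimensional lattices. The error is $O(\ln M)$ per site, against $M$ for the couplings and $\sqrt M$ for the disorder. One convex load-balancing problem gives all the multi-body interactions. On the complete graph we also compute sums over profiles with an error exponentially small in $M$. At the Kauzmann temperature the multi-body couplings are of order $M$, whereas the replica-symmetric expansion makes them exponentially small.

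## I. Introduction

The mean-field theory of glasses predicts a thermodynamic transition at a temperature $T_K$, whose order parameter is the overlap with an equilibrium configuration [3,4]. One way to study fluctuations around this picture is to integrate out everything except the local overlap. What remains is an effective Hamiltonian $\mathcal S[p]$ for the overlap profile $p$, in which the reference configuration acts as quenched disorder.

Biroli, Cammarota, Tarjus and Tarzia [1] carried this out for the random energy model (REM) and for its fully connected version with $2^M$ states per site, the $2^M$-KREM. For the latter they found an Ising model with random fields, random bonds and multi-body terms. Their derivation has three restrictions:

(a) It averages the random energies in the annealed approximation, and so is limited to $T\ge T_K$.

(b) It uses a replica-symmetric ansatz and an expansion at small overlap.

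(c) It matches two cumulants of $\mathcal S$, with no bound on the remainder.

Their companion paper [2] treats finite dimensions with further, variational, approximations.

Here we remove these restrictions at large $M$. Take $N$ sites on a graph of degree $\Delta$, and put $J=1/(2\Delta)$, $\beta_K=\sqrt{8\ln2}$ and $b=\min(\beta,\beta_K)$. We prove that, with probability tending to one, all $2^N$ profiles $p\in\{0,1\}^N$ satisfy $\mathcal S[p]=\mathcal S_{\rm eff}[p]+O(N\ln M)$, where

$$
\mathcal S_{\rm eff}[p]=M\ln2\sum_i p_i-\sum_{\langle ij\rangle}\Big[MJ\beta\Big(b-\frac\beta2\Big)+\beta\sqrt{MJ}\,g_{ij}\Big]p_ip_j+M\big(U[p]-U[0]\big). \tag{1}
$$

The $g_{ij}$ are independent standard Gaussian variables. The multi-body term is deterministic:

$$
U[p]=\min\sum_{i:\,p_i=0}\psi(\lambda_i),\qquad \psi(\lambda)=\frac12\Big(\beta\sqrt\lambda-\frac{\beta_K}{2}\Big)_+^2 . \tag{2}
$$

In this formula each link with at least one endpoint where $p_i=0$ divides a weight $J$ among such endpoints. The total received by site $i$ is $\lambda_i$, and the minimum is over all divisions.

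On the complete graph we go further and determine sums over profiles up to $Ne^{-\kappa M}$. At overlap below $c_K=(T/T_K)^2-1$ they coincide with those of (1). Above $c_K$ they are those of (1) at an effective temperature, up to $O(N/M)$.

Section II reviews earlier work and defines the model. Section III derives the effective theory and compares it with Ref. [1]. Section IV discusses the range of the interactions and the nature of the disorder, and Sec. V concludes. Two appendices prove the free-energy estimates.

## II. RFIM-like descriptions of glass formers

### A. Known results

The analogy with the random-field Ising model (RFIM) was proposed in Ref. [5]. Replica field theory supports it near the dynamical transition [6] and near the critical point of a liquid coupled to a reference configuration [7]. Later work computed fluctuations and large deviations of the Franz–Parisi potential, again with replicas [8].

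The closest results are Refs. [1,2]. In particular, Ref. [2] argued that point-to-set correlations generate competing long-range multi-body interactions. It estimated them with a one-step replica-symmetry-breaking variational scheme and periodic profiles, and applied this scheme to the fully connected and lattice $2^M$-KREM. Equation (2) is an exact large-$M$ form of those interactions for arbitrary profiles.

Finite-dimensional versions of the REM [9] were studied in Refs. [10,11]. Treating the energy levels as independent gives the large-$M$ free energy of a one-dimensional window [11] and the glass transition induced by pinning in the REM [12]. On a fixed graph with $M\to\infty$, the model is a nonhierarchical generalized REM, whose limiting free energy was found by Bolthausen and Kistler [13]. These works anticipate our free energies at order $M$. The mapping needs more: $N\to\infty$ at fixed $M$, errors below the scale $\sqrt M$ of the disorder, uniformity in $p$, and control of the reference configuration.

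We borrow three further ideas. Balanced allocations are due to Hajek [14]. Comparison with a planted model is familiar from constraint satisfaction [15]. Combining a second-moment estimate with concentration and convexity goes back to Frieze and Talagrand [16].

### B. The model and its self-induced disorder

Let $G$ be a $\Delta$-regular graph on $N$ sites, of one of two kinds:

- **(FC)** the complete graph, with $\Delta=N-1$;
- **(FD)** any connected graph of fixed degree $\Delta\ge2$, for example a $d$-dimensional torus.

Each site has a state $\mathcal C_i\in\mathbb Z_Q$, with $Q=2^M$. The Hamiltonian is
$$
\mathcal H(\mathcal C)=\sum_{e=\langle ij\rangle}E_e(\mathcal C_i,\mathcal C_j),
$$
where all entries are independent centered Gaussians of variance $MJ$. Thus $\operatorname{Var}\mathcal H=NM/4$. In case (FC) this is the normalization of the replicated partition function of Ref. [1], with $N-1$ in place of $N$. We write $Z=\sum_{\mathcal C}e^{-\beta\mathcal H(\mathcal C)}$ and $T_K=1/\beta_K$.

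Given the energies, draw $\mathcal C^{\rm eq}$ from the Gibbs measure. Let $Z[p]$ be the part of $Z$ coming from configurations that agree with $\mathcal C^{\rm eq}$ exactly on the sites where $p_i=1$. The effective Hamiltonian is
$$
\mathcal S[p]=-\ln\big(Z[p]/Z\big). \tag{3}
$$
We call a site *pinned* if $p_i=1$ and *free* otherwise. The set of free sites is $F$.

**Conventions.** The inverse temperature lies in a compact subinterval of $(0,\infty)$. The positive constants $K$, $\kappa$, $M_0$ and those implied by $O(\cdot)$ may change from line to line. They depend only on this interval, on $\Delta$ in case (FD), and on the parameter $\delta$ introduced below. We fix $M\ge M_0$ and then take $N$ large. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$.

## III. Effective theory for the $2^M$-KREM

### A. The building block: one REM per free site

A REM with $e^s$ levels of variance $V$ has, to leading order, the log-partition function
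$$
\Phi(s,V)=s+\frac{\beta^2V}2-\frac12\big(\beta\sqrt V-\sqrt{2s}\big)_+^2 .
$$
We use $\Phi$ only as an explicit function. Put $m(s,V)=\min\{1,\sqrt{2s/V}/\beta\}$ and $u=\beta m$. Then
$$
\Phi=\frac sm+\frac{m\beta^2V}2=s+\Big(\beta u-\frac{u^2}2\Big)V,\qquad \frac{u^2V}2\le s,\qquad \partial_s\Phi=\frac1m . \tag{4}
$$
The function $\Phi$ is homogeneous of degree one and concave in $s$. In all our applications $s/V\ge\kappa$, so $m\ge\kappa$ and $\partial_s\Phi\le K$.

We now share the variance of the links among the free sites. An *allocation* is a family $\alpha_{e,i}\ge0$, for $i\in e\cap F$, with $\sum_i\alpha_{e,i}=1$ for every link $e$ touching $F$. The *loads* $\lambda_i=J\sum_e\alpha_{e,i}$ satisfy
$$
0\le\lambda_i\le\frac12,\qquad \sum_{i\in F}\lambda_i=\frac N4-J\sum_{\langle ij\rangle}p_ip_j . \tag{5}
$$

An allocation is *balanced* if each link gives weight only to its free endpoints of least load. A minimizer of $\sum\lambda_i^2$ is balanced. A balanced allocation also attains the minimum in (2). Indeed, $\psi$ is convex and differentiable, so any other allocation $\alpha'$ satisfies
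$$
\sum_i\big[\psi(\lambda_i')-\psi(\lambda_i)\big]\ge J\sum_e\sum_i\psi'(\lambda_i)(\alpha'_{e,i}-\alpha_{e,i})\ge0 .
$$
From now on all allocations are balanced. Define
$$
\Phi_p=\sum_{i\in F}\Phi(M\ln2,M\lambda_i)=M\sum_{i\in F}\Big[\ln2+\frac{\beta^2\lambda_i}2-\psi(\lambda_i)\Big]. \tag{6}
$$

For $p\equiv0$ all loads equal $1/4$, so $\Phi_0=N\Phi(M\ln2,M/4)$.

In case (FC), consider a profile with $k$ pinned and $n=N-k$ free sites. Splitting the links inside $F$ evenly gives equal loads, and
$$
\lambda=\frac{N+k-1}{4(N-1)},\qquad \Phi_p=\Phi(s_0,V),\qquad s_0=nM\ln2,\qquad V=nM\lambda . \tag{7}
$$

### B. Free energy of the free sites

In this subsection let $x_e(a,a')$ be independent standard Gaussians, and put $Y_e(\mathcal C)=\sqrt{MJ}\,x_e(\mathcal C_i,\mathcal C_j)$. Define
$$
Z_*[p]=\sum_{\mathcal C:\ \mathcal C_i=0\iff p_i=1}e^{\beta Y(\mathcal C)},\qquad Y(\mathcal C)=\sum_{e\text{ touching }F}Y_e(\mathcal C).
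$$
The entries $x_e(0,0)$ do not appear in $Z_*[p]$.

In case (FC), fix $\delta>0$. For a nonempty set $A$ of profiles that all have the same number $k\le(1-\delta)N$ of pinned sites, put $Z_A=\sum_{p\in A}Z_*[p]$. Finally, set
$$
\eta=e^{-\kappa M}\ \ \text{(FC)},\qquad \eta=K(\ln M)^2/M\ \ \text{(FD)} .
$$

**Proposition 1.** *Fix $p$ and $A$. Each of the quantities*
$$
\ln Z_*[p]-\Phi_p,\qquad \ln Z-\Phi_0,\qquad \ln Z_A-\Phi(s_0+\ln|A|,V)
$$
*exceeds $t>0$ with probability at most $e^{-\kappa t}$. With probability at least $1-e^{-2N}$ each, they are bounded below by $-KN\ln M$, $-N\eta$ and $-Ne^{-\kappa M}$, respectively.*

Appendix A proves the upper bounds and Appendix B the lower bounds.

### C. The disorder seen from the reference configuration

Relabel the states so that the reference configuration becomes $0$:
$$
x_e(a,a')=-E_e(a+\mathcal C_i^{\rm eq},a'+\mathcal C_j^{\rm eq})/\sqrt{MJ}.
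$$
Let $\nu$ be the law of this vector. Let $\gamma_b$ be the *planted law*, under which the entries are independent Gaussians of unit variance, all centered except that $x_e(0,0)$ has mean $b\sqrt{MJ}$.

The annealed approximation of Ref. [1] replaces $\nu$ by $\gamma_\beta$. The next result bounds the error of this replacement for $T\ge T_K$, and shows that $\gamma_{\beta_K}$ is the right replacement for $T<T_K$.

**Proposition 2.** *There is a coupling of $x\sim\nu$ and $\tilde x\sim\gamma_b$ such that $\|x-\tilde x\|_2\le2\sqrt{N\eta}$ w.h.p.*

We use two standard theorems. In both, $\mathcal A^r$ denotes the closed Euclidean $r$-neighbourhood of $\mathcal A$.

*Gaussian isoperimetry* [17]. If $\gamma$ is a Gaussian measure with identity covariance and $t\ge0$, then
$$
\gamma(\mathcal A^r)\ge1-e^{-t^2/2}\quad\text{for}\quad r=\sqrt{2\ln(1/\gamma(\mathcal A))}+t . \tag{8}
$$

*Strassen's theorem* [18]. If $\nu(\mathcal A)\le\gamma(\mathcal A^r)+\epsilon$ for every closed $\mathcal A$, then $\nu$ and $\gamma$ have a coupling in which the distance exceeds $r$ with probability at most $\epsilon$.

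*Proof of Proposition 2.* Write $\mathcal H(0)$ for the energy of the reference configuration. Relabelling preserves both $Z$ and the standard Gaussian measure. Summing over the $Q^N$ possible references shows that $\nu$ has density $Q^Ne^{-\beta\mathcal H(0)}/Z$ with respect to that measure. The density of $\gamma_b$ is $e^{-b\mathcal H(0)-b^2NM/8}$.

Since $b\le\beta$ and $e^{-\beta\mathcal H(0)}\le Z$,
$$
\frac{d\nu}{d\gamma_b}\le Q^Ne^{b^2NM/8}Z^{-b/\beta}=\exp\Big[\frac b\beta(\Phi_0-\ln Z)\Big].
$$
The equality follows from (4), because $b/\beta=m(M\ln2,M/4)$. By Proposition 1, the density is therefore at most $e^{N\eta}$ outside a set of $\nu$-measure $e^{-2N}$.

Put $\epsilon=1/N+e^{-2N}$. If $\nu(\mathcal A)>\epsilon$, then $\gamma_b(\mathcal A)\ge e^{-N\eta}/N$. For large $N$, inequality (8) then gives $\gamma_b(\mathcal A^r)\ge1-1/N$ with $r=2\sqrt{N\eta}$. Hence $\nu(\mathcal A)\le\gamma_b(\mathcal A^r)+\epsilon$ for every closed $\mathcal A$, and Strassen's theorem applies. ∎

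### D. The effective disordered Hamiltonian

Enlarge the probability space to carry this coupling, and define
$$
g_e=\tilde x_e(0,0)-b\sqrt{MJ}.
$$
These are independent standard Gaussians. Up to the error in Proposition 2, they are the centered and rescaled link energies of the reference configuration, with reversed sign.

**Theorem 1.** *In both cases (FC) and (FD), at every temperature, w.h.p.*
$$
\max_{p\in\{0,1\}^N}\big|\mathcal S[p]-\mathcal S_{\rm eff}[p]\big|\le KN\ln M .
$$

*Proof.* By the Cauchy–Schwarz inequality, replacing $x$ by $\tilde x$ changes every energy by at most $\sqrt{NM/4}\,\|x-\tilde x\|_2\le N\sqrt{M\eta}$. It therefore changes every $\ln Z[p]$ by at most $\beta N\sqrt{M\eta}$.

With the disorder $\tilde x$ we have the exact factorization $Z[p]=e^{X[p]}Z_*[p]$, where
$$
X[p]=\sum_{\langle ij\rangle}\big(\beta bMJ+\beta\sqrt{MJ}\,g_{ij}\big)p_ip_j .
$$
The family $Z_*[\cdot]$ is independent of $g$ and has the law studied in Proposition 1.

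Equations (5) and (6) give $\mathcal S_{\rm eff}[p]=\Phi_0-X[p]-\Phi_p$. Proposition 1 gives $|\ln Z-\Phi_0|\le N\eta$ w.h.p. Hence, w.h.p. and for all $p$ simultaneously,
$$
\mathcal S_{\rm eff}[p]-\mathcal S[p]=\ln Z_*[p]-\Phi_p+O\big(N\sqrt{M\eta}\big). \tag{9}
$$
The last term is $O(N\ln M)$. For each $p$, Proposition 1 gives $|\ln Z_*[p]-\Phi_p|\le KN\ln M$ with probability at least $1-2e^{-2N}$. A union bound over the $2^N$ profiles completes the proof. ∎

With $p_i=(1+\sigma_i)/2$, Eq. (1) becomes a random-field + random-bond Ising Hamiltonian,
$$
\mathcal S_{\rm eff}=\mathcal S_0-\sum_i(H+\delta h_i)\sigma_i-\sum_{\langle ij\rangle}(J_2+\delta J_{ij})\sigma_i\sigma_j+MU .
$$
Here $\mathcal S_0$ does not depend on the spins, and
$$
H=\frac{M\beta(2b-\beta)}{16}-\frac{M\ln2}2,\quad J_2=\frac{M\beta(2b-\beta)}{16\Delta},\quad \delta J_{ij}=\frac{\beta\sqrt{MJ}}4g_{ij},\quad \delta h_i=\sum_j\delta J_{ij}. \tag{10}
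$$

The error in Theorem 1 is smaller than the disorder. To see this, pin a set $P$ such that at least half of the links join $P$ to its complement, and pin $j\notin P$ exactly when $\sum_{i\in P}g_{ij}>0$. The random term of (1) is then of order $N\sqrt M$, whereas it vanishes for $p\equiv0$.

### E. Exponential accuracy in the fully connected model

Consider the profiles with $k=cN$ pinned sites, where $c\le1-\delta$. With the notation (7), put
$$
m=m(s_0,V)=\min\Big\{1,\frac{\beta_K}{\beta\sqrt{1+c}}\Big\}+O(1/N).
$$
As $N\to\infty$, the condition $m=1$ becomes $c\le c_K=(T/T_K)^2-1$.

Let $f$ be any function on these profiles with values in $[-\infty,\infty)$, not identically $-\infty$. It may depend on $g$. It can represent a source, a constraint, or both. Let $y_1\ge y_2\ge\cdots$ be the values of $f-\mathcal S_{\rm eff}$.

**Theorem 2.** *In case (FC), at every temperature, the following hold w.h.p.*

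*(i) $\mathcal S[p]\le\mathcal S_{\rm eff}[p]+Ne^{-\kappa M}$ for every profile with $k$ pinned sites.*

*(ii) The sum over these profiles satisfies*
$$
\ln\sum_pe^{f[p]-\mathcal S[p]}=\max_r\big[y_r+\Phi(s_0+\ln r,V)-\Phi(s_0,V)\big]+O(Ne^{-\kappa M}).
$$

*(iii) Consequently,*
$$
\ln\sum_pe^{f[p]-\mathcal S[p]}=\frac1m\ln\sum_pe^{m(f[p]-\mathcal S_{\rm eff}[p])}+\begin{cases}O(Ne^{-\kappa M}),&m=1,\\ O(N/M),&m<1.\end{cases}
$$

*Proof.* The error in (9) is now $O(Ne^{-\kappa M})$. Part (i) follows from the lower bound on $Z_A$ for one-element sets $A$, and a union bound.

For (ii), let $p^{(r)}$ be the profile with value $y_r$, breaking ties by a fixed rule. Let $A_r$ consist of the first $r$ profiles, or of all of them if $r$ exceeds their number. Conditionally on $g$, these sets are deterministic.

Put $\Theta(r)=\Phi(s_0+\ln r,V)$. Apply Proposition 1 to the at most $N+1$ distinct sets $A_1,A_2,A_4,\dots$. Since $Z_{A_r}$ is monotone and $\Theta(2r)-\Theta(r)\le K$, we obtain w.h.p.
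$$
\ln Z_{A_r}=\Theta(|A_r|)+O(Ne^{-\kappa M})\quad\text{for all }r .
$$
Moreover,
$$
\max_re^{y_r}Z_{A_r}\le\sum_re^{y_r}Z_*[p^{(r)}]\le\sum_{r=1,2,4,\dots}e^{y_r}Z_{A_{2r}} .
$$
Together with (9), this proves (ii).

For (iii), note that $-K/(nM)\le\partial_s^2\Phi\le0$ for $s\ge s_0$, and that $\ln r\le N\ln2$. Therefore
$$
0\le\frac{\ln r}m-\big[\Theta(r)-\Theta(1)\big]\le\frac{KN}M .
$$
This difference vanishes if $m=1$, because $\Phi$ is then linear in $s$ for $s\ge s_0$. Finally,
$$
\max_r re^{my_r}\le\sum_re^{my_r}\le(N+1)\max_r re^{my_r},
$$
where the second inequality follows by summing $1/r$. ∎

### F. Comparison with the replica solution

Apply Theorem 2 with $f=0$ on one fixed profile and $f=-\infty$ elsewhere. For that profile the random term of (1) is of order $\sqrt N$. Also $0\le\mathcal S[p]\le N\ln Q+2\beta\max|\mathcal H|$, so $\mathcal S[p]/N$ is uniformly integrable. The first cumulant $\mathcal S_1(c)=\mathbb E\,\mathcal S[p]$ therefore obeys

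$$
\frac{\mathcal S_1(c)}{NM}=c\ln2-\frac{\beta(2b-\beta)}8c^2+\frac{(1-c)\big(\beta\sqrt{1+c}-\beta_K\big)_+^2-(\beta-\beta_K)_+^2}8+O(e^{-\kappa M}). \tag{11}
$$

For $T>T_K$ and $c\le c_K$ the third term vanishes. Equations (10) and (11) then reproduce the leading large-$M$ field, coupling and variances of Ref. [1]. In this region Theorem 2 proves their effective theory, with an exponentially small error in the free energy per site.

This region closes at $T_K$. For $T\le T_K$, Eq. (11) reduces to
$$
\frac{\mathcal S_1(c)}{NM}=\frac{\beta\beta_K}4\Big[1-c^2-(1-c)\sqrt{1+c}\Big]+O(e^{-\kappa M}).
$$
Expand this limiting function in the convention of Ref. [1], $\mathcal S_1/N=-\mu c-\sum_{r\ge2}w_rc^r/r!$. At $T=T_K$ and to leading order in $M$, the coefficients are:

| In units of $M\ln2$ | $\mu$ | $w_2$ | $w_3$ | $w_4$ |
|---|---|---|---|---|
| Replica-symmetric expansion [1] | $-1$ | $2$ | $0$ | $0$ |
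| Equation (11) | $-1$ | $3/2$ | $9/4$ | $-39/8$ |

Thus the large-$M$ Hamiltonian of Ref. [1] misses the term $NM\ln2\,(1-c)(\sqrt{1+c}-1)^2$ at the transition, for every $0<c<1$. The reason is that at $T_K$ any positive density of pinned sites freezes the remaining ones.

## IV. Discussion

### A. Beyond mean field: range of the interactions

Since $\lambda_i\le1/2$, the term $U$ vanishes identically for $T\ge\sqrt2\,T_K$. On a lattice, Eq. (1) is then a nearest-neighbour Ising model. At lower temperatures $U$ is additive over the connected components of $F$, and it can be evaluated exactly for simple shapes on the $d$-dimensional torus.

A line of $\ell$ free sites between two pinned ones touches $\ell+1$ links. Number them $0,\dots,\ell$, and let link $i$ give a fraction $i/\ell$ of its weight to its left endpoint. Every site then receives $1+1/\ell$ links, and equal loads are balanced.

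For a cubic cavity of side $\ell$, this construction in each direction gives $\lambda=(1+1/\ell)/4$, and
$$
U=\frac{\ell^d}8\Big(\beta\sqrt{1+1/\ell}-\beta_K\Big)_+^2 .
$$
For $T>T_K$ this is nonzero exactly when $\ell<\ell_*=T_K^2/(T^2-T_K^2)$. The mean cost in (1) of freeing the cavity is $M\ell^d(\beta^2\lambda/2-\ln2)+MU$, which changes sign at the same length. So $\ell_*$ is the point-to-set length in the sense of the cavity argument of Ref. [19].

For a free slab of thickness $\ell$ between pinned walls, $\lambda=(1+1/(d\ell))/4$, and
$$
\frac U{\rm area}=\frac18\Big(\beta\sqrt{\ell+1/d}-\beta_K\sqrt\ell\Big)_+^2 .
$$
This function is strictly convex in $\ell$ wherever it is positive. Interactions of finite range would make it affine once $\ell$ exceeds that range. The range of $U$ thus grows at least as $\ell_*/d$ on approaching $T_K$, and is unbounded for $T\le T_K$. At $T_K$ the walls repel, with a cost $M\ln2/(4d^2\ell)$ per unit area at large $\ell$. This confirms, at large $M$, the competing power-law interactions proposed in Ref. [2].

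### B. A non-Gaussian part of the effective disorder

At order $\sqrt M$ per site, Theorem 1 shows that all the disorder is Gaussian and comes from the link energies of the reference configuration. At order one, Eq. (1) is no longer complete.

To see this, take $f=\mathcal S_{\rm eff}$ in Theorem 2, with $c>\max(c_K,0)$. Then
$$
\ln\sum_pe^{\mathcal S_{\rm eff}[p]-\mathcal S[p]}=\frac1m\ln\binom Nk+O(N/M).
$$
Some profiles therefore lie below $\mathcal S_{\rm eff}$ by at least $(1/m-1)\ln\binom Nk-KN/M$. So the error in Theorem 1 cannot be reduced below order $N$. By part (i), no profile lies appreciably above $\mathcal S_{\rm eff}$, so the deviation is one-sided.

Part (iii) sums up the effect of these rare profiles. The Ising spins are weighted at the temperature $T/m$, which is the effective temperature familiar from one-step replica symmetry breaking [20].

## V. Concluding remarks

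At large $M$, the effective Hamiltonian of the $2^M$-KREM is the explicit Ising Hamiltonian (1), up to a controlled error. The statement covers all profiles, both sides of $T_K$, the complete graph and finite-dimensional lattices. It confirms the form proposed in Refs. [1,2], gives the multi-body terms to all orders, and corrects the couplings of Ref. [1] at the transition.

The results have two limits. First, they require $M\ge M_0$. They do not cover small values such as $M=3$, and do not resolve the corrections of order $2^{-M}$ displayed in Ref. [1]. Second, the error is small per site but extensive. It therefore does not decide whether a sharp transition survives in finite dimensions at fixed $M$.

## Appendix A: Upper bounds in Proposition 1

Group the free sites into classes $F_1,F_2,\dots$ of equal load, in order of decreasing load. Assign each link to the class that receives its weight, and let $Y_r$ be the sum of the $Y_e$ assigned to $F_r$.

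Because the allocation is balanced, $Y_r$ depends only on the states in $F_1\cup\dots\cup F_r$. Its variance is $V_r=M\sum_{i\in F_r}\lambda_i$. Put $s_r=|F_r|M\ln2$ and $m_r=m(s_r,V_r)$. Then $\kappa\le m_1\le m_2\le\dots\le1$.

Define $Z_r=\sum e^{\beta Y_r}Z_{r+1}$, where the sum is over the states in $F_r$ and the recursion ends with the value $1$. Thus $Z_1=Z_*[p]$. The factors $e^{\beta Y_r}$ and $Z_{r+1}$ involve different links and are independent. Subadditivity of $z\mapsto z^{m_r}$ and Jensen's inequality give
$$
\mathbb EZ_r^{m_r}\le e^{s_r+m_r^2\beta^2V_r/2}\,\max\big(\mathbb EZ_{r+1}^{m_{r+1}}\big)^{m_r/m_{r+1}},
$$
where the maximum is over the states in the first $r$ classes.

By (4) and induction, $\mathbb EZ_*[p]^{m_1}\le e^{m_1\Phi_p}$. Markov's inequality gives the first bound. The same argument with a single class applies to $Z$, which has $Q^N$ terms of variance $NM/4$. It also applies to $Z_A$, which has at most $|A|e^{s_0}$ terms of variance $V$. ∎

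## Appendix B: Lower bounds in Proposition 1

We use two inequalities for a centered Gaussian vector $h$, possibly degenerate, and a closed symmetric convex set $\mathcal T$.

- *Anderson* [21]: $\mathbb P(h+y\in\mathcal T)\le\mathbb P(h\in\mathcal T)$ for every vector $y$.
- *Khatri–Šidák* [22]: $\mathbb P(h\in\mathcal T,\ |L(h)|\le\omega)\ge\mathbb P(h\in\mathcal T)\,\mathbb P(|L(h)|\le\omega)$ for every linear form $L$ and every $\omega>0$.

### 1. A general bound

Let $\Omega$ be the set of configurations counted in $Z_*[p]$, in $Z_A$, or in $Z$. Each free site has $q=Q-1$ states in the first two cases. In the third case every site is regarded as free, $q=Q$ and $Y=-\mathcal H$. Put $s=\ln|\Omega|$ and $Z_\Omega=\sum_\Omega e^{\beta Y}$.

Choose numbers $u_i\in[0,\beta]$ that depend on $i$ only through $\lambda_i$. By balance, all sites with $\alpha_{e,i}>0$ share one value, which we call $u_e$. Define
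$$
h_i(\mathcal C)=\sum_e\alpha_{e,i}Y_e(\mathcal C),\qquad \zeta_i(\mathcal C)=h_i(\mathcal C)-u_iM\lambda_i .
$$
Then $Y=\sum_ih_i$ and $\sum_eu_eY_e=\sum_iu_ih_i$. Also $\operatorname{Var}\sum_{i\in W}h_i\le M\sum_{i\in W}\lambda_i$ for every $W\subset F$.

Let $\mathcal T\subset\mathbb R^F$ be compact, symmetric and convex, with $\pi=\mathbb P(h(\mathcal C)\in\mathcal T)>0$. For $Z_A$ the free set varies with $\mathcal C$. In that case $\mathcal T$ will be invariant under permutations of the sites, so $\pi$ does not depend on $\mathcal C$.

For a pair $\mathcal C,\mathcal C'$, let $B$ be the set of sites that are free in both and have the same state in both. A link variable $Y_e$ is common to the pair only if all its free endpoints lie in $B$. In particular,
$$
\operatorname{Cov}\big(Y(\mathcal C),Y(\mathcal C')\big)\le M|B|/2 . \tag{B1}
$$
Using the allocation of $\mathcal C$, put $\alpha_e(B)=\sum_{i\in B}\alpha_{e,i}$ and
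$$
\Xi(B)=\frac{MJ}2\sum_eu_e^2\alpha_e(B)^2=\sum_{i\in B}\frac{u_i^2M\lambda_i}2-\frac{MJ}2\sum_eu_e^2\alpha_e(B)\big[1-\alpha_e(B)\big]. \tag{B2}
$$
Finally, put
$$
\tau(B)=\max_{\zeta\in\mathcal T}\sum_{i\in B}u_i\zeta_i,\qquad \rho(\mathcal C,\mathcal C')=\pi^{-2}\,\mathbb P\big(h(\mathcal C)\in\mathcal T,\ h(\mathcal C')\in\mathcal T\big).
$$

**Lemma.** *Suppose that $\theta>0$ and $\Gamma\ge1$ satisfy, for every $\mathcal C\in\Omega$,*
$$
\frac1{|\Omega|}\sum_{\mathcal C'\in\Omega}\rho(\mathcal C,\mathcal C')\,e^{\theta|B|+\tau(B)+\Xi(B)}\le\Gamma . \tag{B3}
$$
*Put $\xi=\ln(16\Gamma)$. Then, with probability at least $1-e^{-2N}$,*
$$
\ln Z_\Omega\ge s+\sum_i\Big(\beta u_i-\frac{u_i^2}2\Big)M\lambda_i+\ln\frac\pi2-\max_{\zeta\in\mathcal T}\Big|\sum_i(\beta-u_i)\zeta_i\Big|-K\sqrt{\frac{M\xi}\theta}\,\big(\sqrt\xi+\sqrt N\big). \tag{B4}
$$

*Proof.* Define
$$
w(\mathcal C)=\frac{\mathbf 1\{\zeta(\mathcal C)\in\mathcal T\}}{\pi|\Omega|}\prod_ee^{u_eY_e(\mathcal C)-u_e^2MJ/2},
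$$
$$
R=\sum_{\mathcal C}w(\mathcal C),\qquad D=\sum_{\mathcal C,\mathcal C'}w(\mathcal C)w(\mathcal C')e^{\theta|B|}.
$$
The exponential factor shifts the mean of $h_i$ to $u_iM\lambda_i$. Hence $\mathbb ER=1$.

*Step 1: second moment.* Multiply $w(\mathcal C)w(\mathcal C')$ by $\exp[\tau(B)-\sum_{i\in B}u_i\zeta_i(\mathcal C)]$, which is at least $1$ wherever $w(\mathcal C)>0$. Note that
$$
\sum_{i\in B}u_i\zeta_i=\sum_eu_e\alpha_e(B)(Y_e-u_eMJ).
$$
Now complete the square link by link, writing $z=u_e^2MJ$ and $a=\alpha_e(B)$.

- A variable used only by $\mathcal C'$ contributes a factor $1$.
- A variable used only by $\mathcal C$ contributes $\exp\{z[(1-a)^2/2-1/2+a]\}=e^{za^2/2}$.
- A common variable has $a=1$ and contributes $e^{z/2}=e^{za^2/2}$.

The product of these factors is $e^{\Xi(B)}$. What remains is the probability that a translate of $(h(\mathcal C),h(\mathcal C'))$ lies in $\mathcal T\times\mathcal T$. By Anderson's inequality it is at most $\pi^2\rho$. Therefore (B3) gives $\mathbb ED\le\Gamma$.

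*Step 2: a good set of samples.* Let $\mathcal G=\{R\ge1/2,\ D\le4\Gamma R\}$. We have
$$
\mathbb E[R\,\mathbf 1_{\mathcal G}]\ge1-\frac12-\frac{\mathbb ED}{4\Gamma}\ge\frac14 .
$$
Since $R^2\le D$, we have $R\le4\Gamma$ on $\mathcal G$. Hence $\mathbb P(\mathcal G)\ge e^{-\xi}$.

For a sample $x'\in\mathcal G$, let $\mu=w/R$, a probability measure on $\Omega$. Its entropy ${\rm Ent}(\mu)$ satisfies
$$
{\rm Ent}(\mu)+\beta\mu(Y_{x'})=\ln(\pi R)+s+\sum_i\Big(\beta u_i-\frac{u_i^2}2\Big)M\lambda_i+\mu\Big(\sum_i(\beta-u_i)\zeta_i\Big). \tag{B5}
$$
Also $\mu^{\otimes2}(e^{\theta|B|})=D/R^2\le8\Gamma$. Jensen's inequality then gives $\mu^{\otimes2}(|B|)\le\xi/\theta$.

*Step 3: passing to typical samples.* For any sample $x$, the Gibbs variational principle gives
$$
\ln Z_\Omega(x)\ge{\rm Ent}(\mu)+\beta\mu(Y_x).
$$
With $\mu$ fixed, the map $x\mapsto\mu(Y_x)$ is linear. Its squared norm is the $\mu^{\otimes2}$-average of the covariance in (B1), so it is at most $M\xi/(2\theta)$.

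By (8), with probability at least $1-e^{-2N}$ the sample $x$ lies within distance $\sqrt{2\xi}+2\sqrt N$ of $\mathcal G$. Taking $x'\in\mathcal G$ at that distance and using (B5) proves (B4). ∎

### 2. An arbitrary profile on either kind of graph

Take
$$
\mathcal T=[-1,1]^F,\qquad \theta=1,\qquad s_1=\ln q-5\ln M,\qquad u_i=\beta m(s_1,M\lambda_i).
$$
Since $\operatorname{Var}h_i\le M/2$, each event $|h_i|\le1$ has probability at least $1/M$. The Khatri–Šidák inequality gives $\pi\ge M^{-|F|}$.

The variables $h_i(\mathcal C')$ with $i\notin B$ are jointly independent of $h(\mathcal C)$, because every link at such a site uses a different entry. Hence
$$
\pi^2\rho\le\pi\,\mathbb P\big(|h_i|\le1\text{ for all }i\notin B\big)\le\pi^2M^{|B|}. \tag{B6}
$$
The second inequality uses Khatri–Šidák once for each site of $B$.

We have $\tau(B)\le\beta|B|$. By (4) and (B2), $\Xi(B)\le s_1|B|$. The fraction of configurations $\mathcal C'$ with a given $B$ is at most $q^{-|B|}$. Thus (B3) holds with
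$$
\Gamma=\big(1+e^{1+\beta}M^{-4}\big)^{|F|},\qquad\text{so that}\qquad \xi\le KNM^{-4}.
$$

The last term of (B4) is $O(NM^{-3/2})$. The third and fourth terms are $O(N\ln M)$. By (4), the first two terms sum to at least $\sum_i\Phi(s_1,M\lambda_i)\ge\Phi_p-KN\ln M$. This proves the bound on $Z_*[p]$. ∎

### 3. The full partition function in case (FD)

Here $\alpha_{e,i}=1/2$ and $\lambda_i=1/4$. To reduce the error, we impose one narrow constraint per block of sites instead of one per site. Put $l=\lfloor\kappa_1M/\ln M\rfloor$, with $\kappa_1$ small.

*Blocks.* In a rooted spanning tree of $G$, repeatedly remove the subtree below a deepest vertex whose remaining subtree has at least $l$ sites. Merge the final remainder with the last block removed. This partitions $G$ into connected blocks with sizes between $l$ and $(\Delta+1)l\le M$. Give each block $\Lambda$ a rooted spanning tree. For a non-root vertex $v$, let $W_v$ consist of $v$ and its descendants.

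*Constraints.* Take
$$
\theta=\frac1l,\qquad s_1=M\ln2-\frac{1+5\ln M}l,\qquad u=\beta m(s_1,M/4),\qquad \omega=\frac{uMJ}{16}.
$$
Write $\zeta(W)=\sum_{i\in W}\zeta_i$. Define $\mathcal T$ by $|\zeta(\Lambda)|\le1$ for every block and $|\zeta(W_v)|\le\omega$ for every non-root vertex.

For the centered vector $h$, each condition of the second kind fails with probability at most $2e^{-\kappa M/l}$. This is at most $M^{-3}$ if $\kappa_1$ is small. Each condition of the first kind has probability at least $1.3/M$, since its variance is at most $M^2/4$. The product of the probabilities for one block is therefore at least $1/M$.

It follows that $\pi\ge M^{-N/l}$. The argument for (B6) gives $\rho\le M^{N_B}$, where $N_B$ is the number of blocks meeting $B$.

*Verification of (B3).* Let $t_\Lambda$ count the tree links of $\Lambda$ with exactly one endpoint in $B$. The identity
$$
\mathbf 1_{B\cap\Lambda}=\mathbf 1_B(\text{root})\,\mathbf 1_\Lambda+\sum_v\big[\mathbf 1_B(v)-\mathbf 1_B(\text{parent of }v)\big]\mathbf 1_{W_v}
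$$
shows that a block meeting $B$ contributes at most $u(1+\omega t_\Lambda)$ to $\tau(B)$. By (B2),
$$
\Xi(B)\le s_1|B|-\frac{u^2MJ}8\sum_\Lambda t_\Lambda .
$$

With the weight $Q^{-|B|}$, the resulting bound on (B3) factorizes over blocks. The set $B\cap\Lambda$ is determined by the status of the root and by the cut tree links. Separating the empty, full and remaining choices, each block contributes at most
$$
1+Me^\beta\Big\{M^{-5}+2\Big[\big(1+e^{-u^2MJ/16}\big)^M-1\Big]\Big\}\le1+KM^{-4}.
$$

Hence we may take $\xi\le KN/(lM^4)$, and the last term of (B4) is $O(NM^{-3/2})$. The third and fourth terms are $O(N\ln M/l)$. The first two sum to at least $N\Phi(s_1,M/4)\ge\Phi_0-KN\ln M/l$. The total loss is $O(N(\ln M)^2/M)$, as claimed. ∎

### 4. The fully connected model

We treat $Z_A$. The same proof with $k=0$, $|A|=1$ and $q=Q$ gives the bound on $Z$.

Here $s=\ln|A|+n\ln q$ and $n\ge\delta N$. For $0<\theta\le1$, to be chosen below, take
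$$
u=\beta m(s-\theta n,V),\qquad \omega=\frac{uM\delta}{64},\qquad \mathcal T=\Big\{|\zeta_i|\le\omega\text{ for all }i,\ \ \Big|\sum_i\zeta_i\Big|\le1\Big\}.
$$
We have $u\ge\kappa$ uniformly in $\theta$. The Khatri–Šidák inequality gives
$$
\pi\ge\big(1-2e^{-\omega^2/M}\big)^n\frac\kappa{\sqrt{NM}},
$$
so $\ln(1/\pi)\le Ne^{-\kappa M}$ for large $N$. Trivially $\rho\le1/\pi$.

Put $j=|B|$ and $t=\min(j,n-j)$. Summing over $B$ or over its complement in $F$ gives $\tau(B)\le u(1+\omega t)$. There are $j(n-j)\ge t\delta N/2$ links between $B$ and $F\setminus B$, each with $\alpha_e(B)=1/2$. Hence (4) and (B2) give
$$
\Xi(B)\le j\Big(\frac sn-\theta\Big)-\frac{u^2M\delta t}{32},
$$
and therefore
$$
\theta j+\tau(B)+\Xi(B)\le\beta+\frac{js}n-\kappa Mt .
$$

The pinned set of $\mathcal C'$ must avoid $B$. The fraction of configurations $\mathcal C'$ with a given $B$ is thus at most
$$
q^{-j}\min\Big\{1,\frac1{|A|}\binom{N-j}k\Big\}\le e^{-js/n}\binom{N-j}{n-j}^{j/n}\le e^{-js/n}\Big(\frac{eN}t\Big)^t .
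$$
The first step uses $\min(1,y)\le y^{j/n}$. The second uses $j(n-j)/n\le t\le n-j$. The last factor is read as $1$ when $t=0$.

There are $\binom nj\le(eN/t)^t$ choices of $B$. The left side of (B3) is therefore at most
$$
\frac{e^\beta(n+1)}\pi\,\max_{t\ge0}\exp\Big[2t\ln\frac{eN}t-\kappa Mt\Big]=\frac{e^\beta(n+1)}\pi\exp\big(2Ne^{-\kappa M/2}\big).
$$
So we may take $\xi\le Ne^{-\kappa_2M}$, with $\kappa_2>0$ independent of $\theta$.

Choose $\theta=e^{-\kappa_2M/2}$. The last three terms of (B4) are then $O(Ne^{-\kappa M})$. The first two sum to at least
$$
\Phi(s-\theta n,V)\ge\Phi(s_0+\ln|A|,V)-KN\big(\theta+2^{-M}\big).
$$
This completes the proof of Proposition 1. ∎
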